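\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
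\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\im}{im}
\newcommand{\ip}[2]{(\!(#1,#2)\!)}

\begin{document}

\title{Stability of Killing spinors under the spinor flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the second variation of the spinorial energy at an arbitrary real Killing spinor and derive a spectral criterion for dynamical stability under the volume-normalized spinor flow. Round spheres are stable in every dimension $n\geq3$, while every odd dimension $n\geq5$ contains Killing spinors of arbitrarily large Morse index. Of the four homogeneous nearly K\"ahler $6$-manifolds, $S^6$ and $S^3\times S^3$ are stable, and $\C P^3$ and the flag manifold are unstable.
\end{abstract}

\maketitle

\section{Introduction}
On a closed spin manifold $M$ of dimension $n\geq 3$, the spinor flow moves a Riemannian metric $g$ and a unit spinor field $\varphi$ in the direction of steepest descent of
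\[
\cE(g,\varphi)=\frac12\int_M|\nabla^g\varphi|^2\,\vol_g .
\]
Ammann, Weiss and Witt \cite{aww} introduced it as a means of finding special geometries. Its stationary points are the parallel spinors. Once the volume is fixed, real Killing spinors become stationary too, and with them round spheres, Sasaki--Einstein manifolds, nearly K\"ahler $6$-manifolds and nearly parallel $G_2$-manifolds. The flow can only be expected to find those among them which attract nearby solutions. The purpose of this article is to determine which ones do.

Schiemanowski \cite{schie} proved that parallel spinors are stable if the metric has no Killing fields. For volume constrained critical points his result is conditional. It assumes that the point is a local minimizer, that the critical set is smooth, and again that there are no Killing fields. As far as we know, local minimality has not been decided for any Killing spinor, not even on the round $S^3$. The known results concern finite-dimensional families. Wittmann \cite{witt} proved stability of $S^3$ among Berger spheres. Freibert, Schiemanowski and Wei\ss{} \cite{fsw} proved it among all left-invariant metrics, and showed that the nearly K\"ahler flag manifold attracts every $\SU(3)$-invariant solution. For $G_2$-structures, Weiss and Witt \cite{ww} studied deformations of nearly parallel solitons, and Lotay and Stein \cite{ls} found that even the round $S^7$ is unstable under the modified Laplacian coflow.

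We treat perturbations without any symmetry. First we show that a volume constrained critical point is stable if it is a local minimizer and unstable otherwise, with no further hypothesis (Theorem \ref{th:dichotomy}). Our main tool is a formula for the Hessian at a Killing spinor, normalized by $\Ric=(n-1)g$ (Theorem \ref{th:hessian}). The Hessian is a sum of two non-negative terms and a term $\frac1{16}B(B-1)$ acting on transverse traceless tensors, where $B$ is a shifted Dirac operator. It follows that only the eigenvalues of the Einstein operator in $[0,n]$ can obstruct stability. In particular, the transverse traceless directions that destabilize the metric under the Ricci flow are stable for the spinor flow. We draw the following conclusions.
\begin{enumerate}[(i)]
\item Killing spinors on spaces of constant curvature are stable in every dimension $n\geq3$. Every unnormalized solution starting nearby shrinks to a round point (Theorem \ref{th:sphere}).
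\item In every odd dimension $n\geq5$ there are Killing spinors of arbitrarily large Morse index, for instance on $S^5$ (Theorem \ref{th:brieskorn}).
\item For nearly K\"ahler $6$-manifolds and nearly parallel $G_2$-manifolds, the index is the number of infinitesimal deformations of the cone with rate in $(0,1)$. In dimension six it is the number of Laplace eigenvalues in $(12,20)$ on coclosed primitive $(1,1)$-forms (Theorems \ref{th:index} and \ref{th:nkindex}).
\item Among the homogeneous nearly K\"ahler manifolds, $S^6$ and $S^3\times S^3$ are stable. The spaces $\C P^3$ and $F_{1,2}=\SU(3)/T^2$ have index zero but are unstable (Theorem \ref{th:homog}). Thus the attractor found in \cite{fsw} does not survive once the symmetry is dropped.
\end{enumerate}
Together with B\"ar's classification \cite{baer}, this shows that \emph{all Killing spinors in dimension $n$ are stable if and only if $n=3$, or $n$ is even and different from $6$}.

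The operator identity behind the Hessian formula is due to Wang \cite{wang}. The passage from local minimality to stability follows the scheme of Haslhofer and M\"uller \cite{hm} and Kr\"oncke \cite{kr} for the Ricci flow, which \cite{schie} also uses. The idea of detecting instability by a third variation is taken from \cite{kr}. On the flag manifold our cubic term is related to the obstructions of Foscolo \cite{fos} and Schwahn \cite{schw}, but we compute it directly. A different index of nearly K\"ahler manifolds, attached to a Hitchin functional, is studied by Sol\'e-Farr\'e \cite{sf}.

\section{The spinor flow near a critical point}
\subsection{The volume-normalized flow}
Throughout, $M$ is a closed connected spin manifold of dimension $n\geq3$. Spinors are complex unless stated otherwise, $\langle\cdot\,,\cdot\rangle$ is the real part of the Hermitian product, and $X\cdot X\cdot\varphi=-|X|^2\varphi$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the $L^2$-product and norm, $(e_i)$ for a local orthonormal frame, and $\nabla_i=\nabla_{e_i}$. Diffeomorphisms are always spin diffeomorphisms.

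Let $\cN$ be the space of smooth pairs $\Phi=(g,\varphi)$ with $|\varphi|=1$, and $\cN_V$ the subset where $g$ has volume $V$. The Bourguignon--Gauduchon connection \cite{bg} identifies $T_\Phi\cN$ with $\Gamma(\odot^2T^*M\oplus\varphi^\perp)$. With $Q=-\grad\cE$, the spinor flow is $\partial_t\Phi_t=Q(\Phi_t)$ and the \emph{volume-normalized spinor flow} is
\begin{equation}\label{eq:flow}
\partial_t\Phi_t=\tilde Q(\Phi_t),\qquad \tilde Q(\Phi)=Q(\Phi)+\frac{n-2}{2n}\,\frac{\cE(\Phi)}{\vol(g)}\,(g,0).
\end{equation}
It preserves $\cN_V$. There $-\tilde Q$ is the gradient of the scale invariant functional $\tilde\cE=(V/\vol(g))^{(n-2)/n}\cE$. From now on, critical points are those of $\tilde\cE$.

Fix a critical point $\bar\Phi=(\bar g,\bar\varphi)\in\cN_V$ of energy $\bar\cE$. For a small tangent vector $v=(k,\dot\varphi)$, let $\Xi(v)$ consist of $\bar g+k$ and the parallel transport of $(\bar\varphi+\dot\varphi)/|\bar\varphi+\dot\varphi|$ along $\bar g+tk$. We measure $C^{l}$ and $C^{l,\alpha}$ distances in this chart. Vector fields act by
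\[
\cL_\Phi X=(L_Xg,\ \nabla_X\varphi-\tfrac14dX^\flat\cdot\varphi),
\]
and we put $\cL=\cL_{\bar\Phi}$. By \cite{aww}, the flow has a unique short-time solution. Moreover, the principal symbol of the Hessian of $\cE$ is positive semi-definite, and its kernel is the image of the symbol of $\cL$. Hence $\Hess\tilde\cE+\cL\cL^*$ is strongly elliptic at $\bar\Phi$.

\begin{definition}
We call $\bar\Phi$ \emph{stable} if, for every $C^6$-neighbourhood $\cB$ of $\bar\Phi$, each solution of \eqref{eq:flow} starting in $\cN_V$ sufficiently $C^{2,\alpha}$-close to $\bar\Phi$ has the following properties. It exists for all $t\geq0$, it converges in $C^\infty$ to a critical point of energy $\bar\cE$, and after pull-back by a fixed diffeomorphism it lies in $\cB$ for all $t\geq1$.

We call $\bar\Phi$ \emph{unstable} if, for some such $\cB$, there are solutions in $\cN_V$ which start arbitrarily $C^\infty$-close to $\bar\Phi$ and leave the diffeomorphism orbit of $\cB$ in finite time.
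\end{definition}

\subsection{Stability and local minimality}
\begin{lemma}\label{le:smoothing}
There is a $C^{2,\alpha}$-neighbourhood $\cU\subset\cN_V$ of $\bar\Phi$ such that the solution with initial value $\Phi_0\in\cU$ exists on $[0,1]$. There are diffeomorphisms $F_t$ for which the $F_t^*\Phi_t$, $\frac12\leq t\leq1$, lie in a $C^\infty$-compact set independent of $\Phi_0$. They tend to $\bar\Phi$ in $C^\infty$, uniformly in $t$, as $\Phi_0\to\bar\Phi$ in $C^{2,\alpha}$.
\end{lemma}
\begin{proof}
Consider the gauged system $\partial_t\Phi=\tilde Q(\Phi)-\cL_\Phi\cL^*\Xi^{-1}(\Phi)$. It is quasilinear of second order, and its only non-local term depends smoothly on $\Phi\in C^1$. It has the stationary solution $\bar\Phi$, with linearization $-\Hess\tilde\cE-\cL\cL^*$, so it is strongly parabolic near $\bar\Phi$. Continuous dependence on the initial value and interior Schauder estimates (see e.g.\ \cite{lun}) give the assertions for this system, without diffeomorphisms. Its solutions differ from those of \eqref{eq:flow} by the flow of the gauge vector field \cite{aww}.
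\end{proof}

\begin{lemma}\label{le:slice}
If $\Phi$ is $C^6$-close to $\bar\Phi$, there is a $C^{4,\alpha}$ diffeomorphism $F$ with $F^*\Phi=\Xi(v)$ and $\cL^*v=0$. The map $\Phi\mapsto v$ is $C^1$ from $C^6$ to $C^3$, and its differential at $\bar\Phi$ is the projection onto $\ker\cL^*$ along $\im\cL$.
\end{lemma}
\begin{proof}
Put $F_X=\exp\circ X$. The map $(X,\Phi)\mapsto\cL^*\Xi^{-1}(F_X^*\Phi)$ is $C^1$ from $(C^{4,\alpha}\cap(\ker\cL)^\perp)\times C^6$ to $C^{2,\alpha}\cap(\ker\cL)^\perp$. Its derivative in $X$ at $(0,\bar\Phi)$ is the elliptic operator $\cL^*\cL$, which is invertible between these spaces. The implicit function theorem applies.
\end{proof}

\begin{lemma}\label{le:loj}
There are $\theta\in(0,\frac12]$ and $C>0$ such that all $\Phi\in\cN_V$ which are $C^6$-close to $\bar\Phi$ satisfy
\begin{equation}\label{eq:loj}
|\cE(\Phi)-\bar\cE|^{1-\theta}\leq C\|\tilde Q(\Phi)\|.
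\end{equation}
\end{lemma}
\begin{proof}
The functional
\[
G_0(v)=\cE(\Xi v)-\tfrac{(n-2)\bar\cE}{nV}\vol(\Xi v)+\tfrac12\|\cL^*v\|^2
\]
is the integral of a smooth first order Lagrangian which is analytic in $(v,\nabla v)$, uniformly on $M$. The point $0$ is critical and has strongly elliptic second variation. Simon's inequality \cite[Theorem 3]{simon} therefore gives $|G_0(v)-G_0(0)|^{1-\theta}\leq C\|\grad G_0(v)\|$ for $v$ small in $C^3$.

By Lemma \ref{le:slice} we may assume $\Phi=\Xi(v)$ with $\cL^*v=0$. Then $G_0(v)-G_0(0)=\cE(\Phi)-\bar\cE$ and $\|\grad G_0(v)\|\leq C\|\tilde Q(\Phi)\|+C|\cE(\Phi)-\bar\cE|$. The last term can be absorbed on the left.
\end{proof}

\begin{theorem}\label{th:dichotomy}
If $\bar\Phi$ is a local minimizer of $\cE$ on $\cN_V$ in the $C^\infty$-topology, then it is stable. Otherwise it is unstable. In the first case the convergence is exponential if \eqref{eq:loj} holds with $\theta=\frac12$.
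\end{theorem}
\begin{proof}
Let $\cB\subset\cU$ be a small closed $C^6$-ball on which \eqref{eq:loj} holds, and put $e(t)=\cE(\Phi_t)-\bar\cE$, so that $\dot e=-\|\tilde Q\|^2$.

Suppose $\bar\Phi$ is not a local minimizer. Then there are initial values arbitrarily close to $\bar\Phi$ with $e(0)<0$. As long as the solution lies in the orbit of $\cB$, it can be continued and satisfies $\dot e\leq-c|e(0)|^{2-2\theta}$. Since $\cE\geq0$, it must leave this orbit.

Now let $\bar\Phi$ be a local minimizer. Lemma \ref{le:smoothing} and the monotonicity of $\cE$ show that $\cE\geq\bar\cE$ on a $C^{2,\alpha}$-neighbourhood, which we may assume contains $\cB$. If $\Phi_0$ is close enough to $\bar\Phi$, then after pulling back the solution by $F_1$ the point $\Phi_1$ is as close to $\bar\Phi$ in $C^6$ as we like. Moreover, $\Phi_t$ lies in the orbit of $\cU$ for $\frac12\leq t\leq1$.

Suppose $\Phi_t\in\cB$ for $1\leq t\leq T$. Lemma \ref{le:smoothing}, applied at time $t-\frac12$, shows that the solution extends beyond $T$ and that $\Phi_t$ is diffeomorphic to an element of a fixed $C^\infty$-compact set. Interpolation gives
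\[
\|\tilde Q(\Phi_t)\|_{C^l(g_t)}\leq C_{l,\epsilon}\|\tilde Q(\Phi_t)\|^{1-\epsilon}
\]
for all $l$ and all $\epsilon\in(0,1)$. Choose $\epsilon$ with $\gamma=1-(1-\theta)(1+\epsilon)>0$. By \eqref{eq:loj} we have $-\frac{d}{dt}e^\gamma\geq c\|\tilde Q\|^{1-\epsilon}$ while $e>0$, and the solution is stationary once $e=0$. Hence
\begin{equation}\label{eq:length}
\int_s^T\|\tilde Q(\Phi_t)\|_{C^l(g_t)}\,dt\leq C_l\,e(s)^\gamma\qquad(1\leq s\leq T).
\end{equation}
Write $\Phi_t=\Xi(v_t)$. In $\cB$ we have $\|\dot v_t\|_{C^6}\leq C\|\tilde Q\|_{C^6(g_t)}$. So if $v_1$ and $e(1)$ are small, the solution never reaches the boundary of $\cB$, and we may take $T=\infty$.

If $v_t$ is bounded in $C^{l-1}$, then $\|\dot v_t\|_{C^l}\leq C(1+\|v_t\|_{C^l})\|\tilde Q\|_{C^l(g_t)}$. Induction, Gronwall's lemma and \eqref{eq:length} give convergence in every $C^l$. The limit is critical, and it has energy $\bar\cE$ by \eqref{eq:loj}. If $\theta=\frac12$, then $e$ decays exponentially, and so does the right-hand side of \eqref{eq:length}.
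\end{proof}

\begin{proposition}\label{pro:mb}
Suppose that $\Hess\tilde\cE\geq0$ at $\bar\Phi$. Suppose also that $\bar\Phi$ lies in a smooth finite-dimensional family of critical points whose tangent vectors, together with $\im\cL$, span the kernel of the Hessian. Then $\bar\Phi$ is a local minimizer and \eqref{eq:loj} holds with $\theta=\frac12$. Every $C^6$-close element of $\cN_V$ with energy $\bar\cE$ is diffeomorphic to a member of the family.
\end{proposition}
\begin{proof}
Put $G(v)=\tilde\cE(\Xi v)+\frac12\|\cL^*v\|^2$. Its Hessian at $0$ is non-negative and strongly elliptic, with kernel $K=\ker\Hess\tilde\cE\cap\ker\cL^*$. So it is $H^1$-coercive on $K^\perp$. Moving the family into the slice of Lemma \ref{le:slice} and passing to a subfamily, we obtain a $C^1$-manifold $\mathcal Z$ through $0$ with tangent space $K$. On $\mathcal Z$ we have $\grad G=0$ and $G=\bar\cE$.

Every $v$ which is small in $C^3$ can be written as $v=z+w$, with $z\in\mathcal Z$ and $w\perp K$ both small. Since $G$ is built from first order Lagrangians,
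\[
|\Hess G_{v'}(w,w)-\Hess G_0(w,w)|\leq C\|v'\|_{C^1}\|w\|_{H^1}^2,
\]
where the subscript denotes the base point. Integration along the segment from $z$ to $v$ gives
\[
c\|w\|_{H^1}^2\leq G(v)-\bar\cE\leq C\|w\|_{H^1}^2,\qquad \ip{\grad G(v)}{w}\geq c\|w\|_{H^1}^2 .
\]
Thus $0\leq G(v)-\bar\cE\leq C\|\grad G(v)\|^2$, and $G(v)=\bar\cE$ only on $\mathcal Z$. The claims now follow from Lemma \ref{le:slice}.
\end{proof}

\section{The second variation at a Killing spinor}
\subsection{Spinor-valued one-forms}
Let $\varphi$ be a unit Killing spinor on $(M,g)$ with real non-zero Killing constant. We rescale $g$ and, if necessary, change the sign of Clifford multiplication, which does not affect $\cE$. Then $\Ric=(n-1)g$ and
\begin{equation}\label{eq:killing}
\nabla_X\varphi=\tfrac12X\cdot\varphi,\qquad R(X,Y)\varphi=\tfrac12\bigl(Y\cdot X+g(X,Y)\bigr)\cdot\varphi .
\end{equation}
For a spinor-valued one-form $\Theta$ put
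\[
\cD\Theta=\sum e_i\cdot\nabla_i\Theta,\qquad c\Theta=\sum e_i\cdot\Theta(e_i),\qquad\delta\Theta=-\sum(\nabla_i\Theta)(e_i).
\]
We call $\Theta$ \emph{transverse} if $c\Theta=0$ and $\delta\Theta=0$. The operator
\[
B=\cD-\tfrac n2
\]
is elliptic and self-adjoint. The Weitzenb\"ock formula for $\cD$ reads
\begin{equation}\label{eq:weitz}
B(B+n-1)=\nabla^*\nabla-\cD+\tfrac n4+\cR,\qquad(\cR\Theta)(X)=-2\sum R(X,e_k)\Theta(e_k).
\end{equation}
To an endomorphism field $A$ we assign the form $\Psi_A(X)=A(X)\cdot\varphi$. The map $A\mapsto\Psi_A$ is an isometry. From $\sum e_i\cdot Y\cdot e_i=(n-2)Y$ we get
\begin{equation}\label{eq:BPsi}
(B\Psi_A)(X)=\sum e_i\cdot(\nabla_iA)(X)\cdot\varphi-\Psi_A(X).
\end{equation}
Symmetric tensors are identified with endomorphisms. They are called \emph{TT} if they are trace-free and divergence-free. The Einstein operator $\Delta_E=\nabla^*\nabla-2\mathring R$, where $(\mathring Rh)(X)=\sum R(X,e_k)h(e_k)$, preserves the TT tensors. The following is known from \cite{wang}. We include the proof to fix the signs.

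\begin{lemma}\label{le:wang}
The operator $B$ preserves transverse forms. If $h$ is TT, then $\Psi_h$ is transverse and $B(B+n-1)\Psi_h=\Psi_{\Delta_Eh}$.
\end{lemma}
\begin{proof}
Let $D$ be the Dirac operator. The Clifford relations give $c\cD=-Dc+2\delta$. Commuting derivatives and using $\sum e_i\cdot R(X,e_i)=-\frac12\Ric(X)$ on spinors gives $\delta\cD=D\delta-\frac{n-1}2c$. This proves the first claim. Next, $c\Psi_h=-(\tr h)\varphi$ and $\delta\Psi_h=\delta h\cdot\varphi+\frac12(\tr h)\varphi$. For TT tensors, \eqref{eq:killing} and \eqref{eq:BPsi} yield
\[
\nabla^*\nabla\Psi_h=\Psi_{\nabla^*\nabla h}+\cD\Psi_h+(1-\tfrac n4)\Psi_h,\qquad\cR\Psi_h=-2\Psi_{\mathring Rh}-\Psi_h .
\]
Insert this into \eqref{eq:weitz}.
\end{proof}

\subsection{The Hessian}
Let $P_X\chi=\nabla_X\chi+\frac1nX\cdot D\chi$ be the twistor operator. We have $|\nabla\chi|^2=|P\chi|^2+\frac1n|D\chi|^2$. Together with the Schr\"odinger--Lichnerowicz formula, this gives on all of $\cN$ the classical identity
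\begin{equation}\label{eq:split}
\cE(g,\varphi)=\frac{n}{2(n-1)}\|P\varphi\|^2+\frac1{8(n-1)}\int_M\scal_g\,\vol_g .
\end{equation}
In particular, a unit twistor spinor on an Einstein manifold is a critical point.

If the metric varies in the direction $k$ and the spinor moves horizontally, then by \cite{bg,wang}
\begin{equation}\label{eq:var}
\tfrac{d}{dt}\nabla_X\varphi=\tfrac14\sum_{i\neq j}(\nabla_ik)(X,e_j)\,e_i\cdot e_j\cdot\varphi,\qquad\tfrac d{dt}(X\cdot\varphi)=\tfrac12k(X)\cdot\varphi .
\end{equation}
By \cite[4.57]{besse}, every tangent vector at $(g,\varphi)$ has the form $v=\cL X+(2fg+h,\dot\varphi)$, where $f$ is a function and $h$ is TT. We write $\bar f$ for the mean value of $f$ and put
\[
q(h)=\ip{B(B-1)\Psi_h}{\Psi_h}.
\]

\begin{theorem}\label{th:hessian}
At a Killing spinor normalized by \eqref{eq:killing},
\[
\Hess\tilde\cE(v,v)=\frac n{n-1}\bigl\|P(\dot\varphi-\tfrac12f\varphi)\bigr\|^2+\frac{n-2}4\bigl(\|df\|^2-n\|f-\bar f\|^2\bigr)+\frac1{16}q(h).
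\]
The first two terms are non-negative, and the Morse index of $(g,\varphi)$ equals the index of $q$ on TT tensors.
\end{theorem}
\begin{proof}
By diffeomorphism invariance we may drop $\cL X$. Since $P\varphi=0$, the first term of \eqref{eq:split} contributes $\frac n{n-1}\|(P\varphi)^\cdot\|^2$, where the dot denotes the first variation.

Let $\pi$ be the orthogonal projection onto $\ker c$. It annihilates the forms $X\mapsto X\cdot\chi$. For every pair in $\cN$, the form $P\varphi$ is the image under $\pi$ of $X\mapsto\nabla_X\varphi-\frac12X\cdot\varphi$. The latter vanishes at the Killing spinor, so only its variation matters. We compute it by \eqref{eq:var}.
\begin{enumerate}[(a)]
\item The direction $(0,\dot\varphi)$ contributes $P\dot\varphi$.
\item The direction $(2fg,0)$ gives $-\frac12X(f)\varphi-\frac12X\cdot(\grad f+f)\cdot\varphi$, which projects to $-\frac12P(f\varphi)$.
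\item The direction $(h,0)$ gives $\frac14B\Psi_h$, by \eqref{eq:BPsi}.
\end{enumerate}
By Lemma \ref{le:wang}, $B\Psi_h$ is transverse. So it is fixed by $\pi$ and is $L^2$-orthogonal to the image of $P$. Therefore
\[
\|(P\varphi)^\cdot\|^2=\|P(\dot\varphi-\tfrac12f\varphi)\|^2+\tfrac1{16}\|B\Psi_h\|^2 .
\]
The Hessian of the normalized total scalar curvature is \cite[4.60]{besse}
\[
2(n-1)(n-2)\bigl(\|df\|^2-n\|f-\bar f\|^2\bigr)-\tfrac12\ip{\Delta_Eh}{h}.
\]
By Lemma \ref{le:wang}, the terms containing $h$ add up to the quadratic form of
\[
\frac{nB^2-B(B+n-1)}{16(n-1)}=\frac{B(B-1)}{16}.
\]
This proves the formula. The second term is non-negative by the Lichnerowicz bound $\lambda_1\geq n$. Hence $\Hess\tilde\cE(v,v)\geq\frac1{16}q(h)$, with equality for $v=(h,0)$, and the two indices agree.
\end{proof}

By Lemma \ref{le:wang}, every eigenvalue of $\Delta_E$ on TT tensors can be written as $\nu(\nu+n-1)$ with $\nu\geq-\frac{n-1}2$. Let $T_\nu$ be the corresponding eigenspace and put
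\[
\cI_\nu=\{h\text{ TT}:B\Psi_h=\nu\Psi_h\}\subset T_\nu .
\]

\begin{proposition}\label{pro:window}
The spaces $T_\nu$ are mutually $q$-orthogonal. On $T_\nu$ we have $q(h)\geq\nu(\nu-1)\|h\|^2$, and for $\nu\geq0$ equality holds precisely on $\cI_\nu$. In particular, $q$ is positive definite on every eigenspace of $\Delta_E$ whose eigenvalue lies outside $[0,n]$.
\end{proposition}
\begin{proof}
The spaces $\Psi(T_\nu)$ lie in distinct eigenspaces of $B(B+n-1)$, and these are $B$-invariant. For $h\in T_\nu$ write $\Psi_h=\Psi_++\Psi_-$ with $B\Psi_+=\nu\Psi_+$ and $B\Psi_-=(1-n-\nu)\Psi_-$. Then
\[
q(h)=\nu(\nu-1)\|h\|^2+n(2\nu+n-1)\|\Psi_-\|^2 .\qedhere
\]
\end{proof}

\subsection{Strictly stable Killing spinors}
We call $(g,\varphi)$ \emph{strictly stable} if $q$ is positive definite. By Proposition \ref{pro:window}, this is a condition on a finite-dimensional space. The Hessian still has a kernel transverse to the diffeomorphism orbit, but this kernel is always integrable.

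\begin{theorem}\label{th:criterion}
Let $(g,\varphi)$ be a Killing spinor. If $q$ takes a negative value, then $(g,\varphi)$ is unstable. If $q$ is positive definite, then $(g,\varphi)$ is a local minimizer and is stable. In this case nearby solutions converge exponentially to a pair $(g_\infty,\varphi_\infty)$, where $g_\infty$ is isometric to $g$ and $\varphi_\infty$ is a unit twistor spinor.
\end{theorem}
\begin{proof}
The first claim follows from Theorems \ref{th:dichotomy} and \ref{th:hessian}. Assume that $q>0$. For twistor spinors $\chi$ near $\varphi$ put
\[
\Phi_\chi=\bigl(|\chi|^{-4}g,\ \chi/|\chi|\bigr).
\]
By conformal covariance, $\chi/|\chi|$ is a twistor spinor for $|\chi|^{-4}g$. A metric carrying a twistor spinor of constant non-zero length is Einstein \cite[Chapter 2]{bfgk}. So each $\Phi_\chi$ is critical, by \eqref{eq:split}.

The Hessian is non-negative. If $v$ lies in its kernel, then $h=0$ and $\dot\chi=\dot\varphi-\frac12f\varphi$ is a twistor spinor. From $\dot\varphi\perp\varphi$ we get $f=-2\langle\dot\chi,\varphi\rangle$. Hence $(2fg,\dot\varphi)$ is the derivative of $\Phi_{\varphi+t\dot\chi}$ at $t=0$. So Proposition \ref{pro:mb} and Theorem \ref{th:dichotomy} apply, and the limit is diffeomorphic to some $\Phi_\chi$. By Obata's theorem \cite{obata}, an Einstein metric conformal to $g$ and of the same volume is isometric to $g$.
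\end{proof}

\begin{remark}
The limit need not be a Killing spinor. If $n$ is even and $\varphi=\varphi^++\varphi^-$ is the chiral decomposition, then the spinors $e^{is}\varphi^++e^{-is}\varphi^-$ are stationary. For small $s\neq0$ they are not Killing spinors.
\end{remark}

\section{The spinor flow near a round sphere}
\begin{theorem}\label{th:sphere}
Every Killing spinor on a closed manifold $(M^n,g)$ of constant curvature $1$, $n\geq3$, is strictly stable. If $\Phi_0$ is $C^{2,\alpha}$-close to it, the unnormalized spinor flow starting at $\Phi_0$ has a finite maximal existence time $T$. As $t\to T$,
\[
\frac{g_t}{T-t}\longrightarrow\frac{n-2}{16}\,g_\infty
\]
smoothly, where $g_\infty$ has constant curvature $1$, and $\varphi_t$ converges to a unit twistor spinor.
\end{theorem}
\begin{proof}
Let $h$ be TT. Then $\Delta_Eh=\nabla^*\nabla h+2h$. Commuting derivatives gives $\int_M\sum\nabla_ih_{jk}\nabla_jh_{ik}=-n\|h\|^2$, and therefore
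\[
0\leq\int_M\sum(\nabla_ih_{jk}+\nabla_jh_{ki}+\nabla_kh_{ij})^2=3\|\nabla h\|^2-6n\|h\|^2 .
\]
So $\Delta_E\geq2n+2>n$, and $q>0$ by Proposition \ref{pro:window}.

After rescaling we may assume that $\Phi_0$ has the same volume $V$ as $g$. Let $\tilde\Phi_\tau=(\tilde g_\tau,\tilde\varphi_\tau)$ be the normalized solution, which converges by Theorem \ref{th:criterion}. The unnormalized solution is $(a\tilde g_\tau,\tilde\varphi_\tau)$, where
\[
\frac{dt}{d\tau}=a,\qquad\frac{da}{dt}=\frac{d\log a}{d\tau}=-\frac{n-2}{2n}\,\frac{\cE(\tilde\Phi_\tau)}V\longrightarrow-\frac{n-2}{16}.
\]
Here we used that the Killing spinor has energy $\frac n8V$. Thus $T=\int_0^\infty a\,d\tau$ is finite and $a/(T-t)\to\frac{n-2}{16}$.
\end{proof}

If $n=3$, or if $n$ is even and different from $6$, a Killing spinor forces constant curvature \cite{baer}. So all Killing spinors in these dimensions are stable.

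\begin{remark}
For the left-invariant Killing spinor on $S^3$ and a left-invariant trace-free $h$ one finds $B\Psi_h=-4\Psi_h$. Theorem \ref{th:hessian} then gives the decay rate $\frac{20}{16}$. On the sphere of radius $2$ this becomes $\frac5{16}$, the rate found in \cite{fsw}.
\end{remark}

\section{The spinor flow near Sasaki--Einstein manifolds}
\subsection{Deformations of the cone}
The Killing spinor extends to a parallel spinor $\varphi_C$ on the cone $C=(0,\infty)\times M$ with metric $g_C=dr^2+r^2g$ \cite{baer}. If $\bullet$ denotes Clifford multiplication on $C$, then $X\cdot\varphi=X\bullet\partial_r\bullet\varphi$ along $r=1$. The next lemma identifies $\cI_\nu$ as a space of infinitesimal deformations of the cone of rate $\nu$.

\begin{lemma}\label{le:cone}
Let $h$ be a trace-free symmetric tensor on $M$ and put $H=r^{\nu+2}h$. The following are equivalent.
\begin{enumerate}[(i)]
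\item $h\in\cI_\nu$.
\item $\delta H=0$, and $\sum_ae_a\bullet(\nabla^C_aH)(Y)\bullet\varphi_C=0$ for all $Y$.
\item The horizontal transport of $\varphi_C$ along $g_C+tH$ is parallel up to $O(t^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:var}, condition (iii) says $\sum_{a\neq b}(\nabla^C_aH)(Y,e_b)\,e_a\bullet e_b\bullet\varphi_C=0$. Clifford contraction in $Y$ gives $(d\tr H+\delta H)\bullet\varphi_C=0$, hence $\delta H=0$. So (ii) and (iii) are equivalent.

At $r=1$, for $X,Y$ tangent to $M$, we have
\[
\nabla^C_{\partial_r}H=\nu h,\qquad(\nabla^C_XH)(Y)=(\nabla_Xh)(Y)-h(X,Y)\partial_r,\qquad(\nabla^C_XH)(\partial_r)=-h(X).
\]
Thus $\delta H=0$ is equivalent to $\delta h=0$. The sum in (ii) vanishes for $Y=\partial_r$. For $Y$ tangent to $M$ it equals $(B\Psi_h-\nu\Psi_h)(Y)$, by \eqref{eq:BPsi}.
\end{proof}

Now let $M$ be a simply connected quasi-regular Sasaki--Einstein manifold of dimension $2m+1$. The cone $C$ is Ricci-flat K\"ahler and its spinor bundle is $\Lambda^{0,*}$. We take $\varphi_C=1$. The quotient $Z=C/\C^*$ is a K\"ahler--Einstein Fano orbifold. For a weight $\nu>0$ of the $\C^*$-action, let $L_\nu$ be the orbifold line bundle whose local sections are the holomorphic functions $F$ with $r\partial_rF=\nu F$. The norm $r^{-\nu}|F|$ has curvature a positive multiple of the K\"ahler form.

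\begin{proposition}\label{pro:beltrami}
For $\nu>0$ there is a real-linear injection $H^1(Z,T_Z\otimes L_\nu)\to\cI_\nu$.
\end{proposition}
\begin{proof}
Let $\mu$ be the harmonic representative of a class. Lowering an index, we regard it as an $L_\nu$-valued tensor $\mu_{\bar a\bar b}$. As in the untwisted case treated by Koiso \cite{koiso}, it is symmetric. Indeed, the Bochner--Kodaira formula writes the Dolbeault Laplacian as
\[
(\nabla^{0,1})^*\nabla^{0,1}+\kappa+\mathcal K .
\]
Here the constant $\kappa>0$ comes from the Ricci tensor and the curvature of $L_\nu$. The term $\mathcal K$ is a multiple of $\sum R_{c\bar ad\bar b}\,\mu_{\bar c\bar d}$. By the K\"ahler symmetries it annihilates skew tensors and has symmetric values. Hence the skew part of $\mu$ vanishes.

Lift $\mu$ horizontally to a $T^{1,0}C$-valued $(0,1)$-form on $C$. We claim that the lift is $\bar\partial$-closed and divergence-free. The horizontal part of $\bar\partial\mu$ vanishes because $C\to Z$ is holomorphic. Since $\nabla^C(r\partial_r)=\mathrm{id}$, the vertical part is a multiple of the skew part of $\mu$, so it vanishes too. The fibres are totally geodesic and $r$ is constant in horizontal directions. So the horizontal part of the divergence is a multiple of the lift of $\bar\partial^*\mu=0$. The vertical part is given by the traces of $\mu$ and $\mu\circ J$, which vanish for a tensor of type $(0,2)$.

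The real tensor $H=\mu+\bar\mu$ is thus of the form $r^{\nu+2}h$ with $h$ trace-free, and $\delta H=0$. We have $H(Y)\bullet\varphi_C=\sqrt2\,\mu(Y,\cdot)$. So the sum in Lemma \ref{le:cone}(ii) is $2(\bar\partial\mu+\bar\partial^*\mu)$ evaluated on $Y$, and it vanishes. Hence $h\in\cI_\nu$, and $h$ determines $\mu$.
\end{proof}

\subsection{Brieskorn spheres}
\begin{theorem}\label{th:brieskorn}
In every odd dimension $n\geq5$ there are Killing spinors of arbitrarily large Morse index on homotopy spheres. They are unstable.
\end{theorem}
\begin{proof}
Let $n=2m+1$ and let $p$ be a large multiple of $4$. Let $M$ be the link of the polynomial $F=\sum_{i=0}^{m+1}z_i^{a_i}$ with
\[
(a_0,\dots,a_{m+1})=(2,\,2,\,p-1,\,\underbrace{p,\dots,p}_{m-2},\,p+1).
\]
Each of $p-1$ and $p+1$ is coprime to all other exponents, so $M$ is a homotopy sphere \cite{bri}. Put $s=\sum1/a_i-1$. Liu, Sano and Tasin \cite{lst} prove that, if $0<s<(m+1)/a_{m+1}$, then $\{F=0\}$ carries a Ricci-flat K\"ahler cone metric whose Reeb field generates the standard weighted circle action. This condition holds for large $p$, because $ps\to m$.

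Let $d$ be the weight of $F$ under $r\partial_r$, so that $z_i$ has weight $w_i=d/a_i$. The holomorphic volume form has weight $\sum w_i-d=ds$, and this must equal $m+1$. Since $s>m/p$, we get $d<\frac32p$. For $0\leq k<p/4$, the monomial $z_2^{p/2+k}z_{m+1}^{p/2-k}$ is non-zero in the Jacobian ring of $F$. Its weight is $d+\nu_k$, where
\[
\nu_k=\frac{d\,(2k+1)}{p^2-1}\in(0,1).
\]

Let $\mathcal T_\nu$ be the sheaf on $Z$ of holomorphic vector fields of weight $\nu$ on $C$. There are exact sequences
\[
0\to\mathcal T_\nu\to\bigoplus_iL_{w_i+\nu}\xrightarrow{\,dF\,}L_{d+\nu}\to0,\qquad0\to L_\nu\to\mathcal T_\nu\to T_Z\otimes L_\nu\to0 .
\]
The hypersurface is normal, so global sections of these line bundles are polynomials. The first sequence therefore embeds the part of weight $d+\nu$ of the Jacobian ring into $H^1(Z,\mathcal T_\nu)$. Kodaira vanishing gives $H^1(Z,L_\nu)=0$, so the second sequence embeds $H^1(Z,\mathcal T_\nu)$ into $H^1(Z,T_Z\otimes L_\nu)$.

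By Proposition \ref{pro:beltrami}, $\dim\cI_{\nu_k}\geq2$ for each $k$. By Proposition \ref{pro:window}, the index is at least $p/2$.
\end{proof}

\section{The spinor flow in dimensions six and seven}
In this section $n\in\{6,7\}$, and $\varphi$ is a section of the real spinor bundle, which has rank $8$. Such Killing spinors correspond to nearly K\"ahler structures if $n=6$ and to nearly parallel $G_2$-structures if $n=7$ \cite{bfgk}. The real spinor bundle splits orthogonally as
\[
\R\varphi\oplus\R\varphi'\oplus TM\cdot\varphi\quad(n=6),\qquad\R\varphi\oplus TM\cdot\varphi\quad(n=7),
\]
where $\varphi'=\vol_g\cdot\varphi$ satisfies $\nabla_X\varphi'=-\frac12X\cdot\varphi'$. In these dimensions the deformations of the cone account for the whole index.

\begin{theorem}\label{th:index}
The index of $q$ is $\sum_{0<\nu<1}\dim\cI_\nu$, and its null space is $\cI_0\oplus\cI_1$.
\end{theorem}
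\begin{proof}
By Proposition \ref{pro:window} it remains to study $T_\nu$ for $0<\nu<1$. There
\[
q(h)=\nu(\nu+n-1)\|h\|^2-n\ip{B\Psi_h}{\Psi_h}.
\]
Choose an orthonormal basis of $T_\nu$ which diagonalizes the last term. For a basis element $h$ we then have
\[
B\Psi_h=\ell\,\Psi_h+\Theta,\qquad\ell\in\R,
\]
where $\Theta$ is transverse and orthogonal to $\Psi_k$ for every TT tensor $k$. If $\Theta=0$, then either $\ell=\nu$, in which case $h\in\cI_\nu$ and $q(h)<0$, or $\ell=1-n-\nu$, in which case $q(h)>0$. We show that $\Theta\neq0$ implies $\ell=3-n$. Then $q(h)=\|B\Psi_h\|^2-\ell\|h\|^2>0$, which proves the theorem.

\emph{Step 1: $\Theta=\Psi_A$ for an endomorphism $A$.} The plane spanned by $\Psi_h$ and $\Theta$ is $B$-invariant, and $B(B+n-1)=\nu(\nu+n-1)$ on it. By \eqref{eq:BPsi} and $\delta h=0$, the form $B\Psi_h$ has no $\varphi$-component. So no element of this plane has one.

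If $n=6$, consider the one-form $b=\langle\Theta(\cdot),\varphi'\rangle$. It is coclosed because $\Theta$ is transverse. The curvature identity in \eqref{eq:killing} also holds for $\varphi'$, and with $c\Theta=0$ it gives $\langle\cR\Theta,\varphi'\rangle=b$. By \eqref{eq:weitz},
\[
\nabla^*\nabla b=\langle(\nabla^*\nabla-\cD+\tfrac n4)\Theta,\varphi'\rangle=\bigl(\nu(\nu+n-1)-1\bigr)b .
\]
Hence $\Delta b=(\nu+1)(\nu+n-2)b$. But $\Ric=(n-1)g$ implies $\Delta\geq2(n-1)$ on coclosed one-forms. Since $\nu<1$, we conclude that $b=0$.

\emph{Step 2: $A$ is a coclosed two-form annihilating $\varphi$.} Let $\sigma$ be the skew part of $A$. From $0=c\Theta=-(\tr A)\varphi+2\sigma\cdot\varphi$ we get $\tr A=0$ and $\sigma\cdot\varphi=0$. The equation $\delta\Theta=0$ now reads $\sum(\nabla_iA)(e_i)=0$. Since $B\Theta$ has no $\varphi$-component, \eqref{eq:BPsi} also gives $\sum g((\nabla_iA)(\cdot),e_i)=0$. So $\sigma$ is coclosed and the symmetric part of $A$ is TT. The latter vanishes by the orthogonality property of $\Theta$.

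\emph{Step 3: computation of $\ell$.} Differentiating $\sigma\cdot\varphi=0$ gives
\[
(\nabla_X\sigma)\cdot\varphi=-\tfrac12[\sigma,X]\cdot\varphi=-\Psi_\sigma(X).
\]
Since $\delta\sigma=0$, we have $X\lrcorner\,d\sigma=\nabla_X\sigma-\sum e_i\cdot(\nabla_i\sigma)(X)$ in the Clifford algebra. Therefore
\[
(B\Psi_\sigma)(X)=-(X\lrcorner\,d\sigma)\cdot\varphi-2\Psi_\sigma(X).
\]
The form $\sigma$ takes values in the Lie algebra of the stabilizer $\SU(3)$ or $G_2$ of $\varphi$. The adjoint representation of this group does not occur in $\Lambda^3$. So the first term is pointwise orthogonal to $\Psi_\sigma$, and $\ip{B\Theta}{\Theta}=-2\|\Theta\|^2$. On the plane, $B$ is not a scalar, so it has the eigenvalues $\nu$ and $1-n-\nu$. Taking the trace gives $\ell-2=1-n$.
\end{proof}

The spaces $\cI_\nu$ can be described by differential forms, as in the deformation theory of cones \cite{kl} and, for $\nu=0$, in \cite{as,ms}. An endomorphism $A$ acts on forms as the derivation with $A\xi=\xi\circ A$ on one-forms. If $A$ is symmetric and trace-free, this action is self-adjoint and anticommutes with the Hodge star.

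For $n=6$ the $\SU(3)$-structure $(\omega,\psi^+,\psi^-)$ satisfies $d\omega=3\psi^+$ and $d\psi^-=-2\omega^2$, with $\psi^-=*\psi^+$. The map $A\mapsto(A\omega,A\psi^+)$ identifies the trace-free symmetric endomorphisms with $\Lambda^{1,1}_0\oplus\Lambda^3_{12}$. Let $E(\lambda)$ be the space of coclosed primitive $(1,1)$-forms with $\Delta\sigma=\lambda\sigma$. For $n=7$ we normalize the three-form $\phi$ by $d\phi=4*\phi$.

\begin{theorem}\label{th:nkindex}
Let $\nu\geq0$. Then
\[
\cI_\nu\cong E\bigl((\nu+3)(\nu+4)\bigr)\quad(n=6),\qquad\cI_\nu\cong\{\gamma\in\Omega^3_{27}:*d\gamma=-(\nu+4)\gamma\}\quad(n=7).
\]
In particular, a nearly K\"ahler $6$-manifold has index $\sum_{12<\lambda<20}\dim E(\lambda)$. It is strictly stable if and only if $E(\lambda)=0$ for all $\lambda\in[12,20]$.
\end{theorem}
\begin{proof}
The torsion of a $G_2$- or $\mathrm{Spin}(7)$-structure is linearly equivalent to the exterior derivatives of its defining forms. So Lemma \ref{le:cone}(iii) says that the variations of these forms under $r^\nu A$, where $A=h/2$, are closed.

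For $n=7$ the form $r^3dr\wedge\phi+r^4*\phi$ has the variation $r^{\nu+3}dr\wedge\gamma-r^{\nu+4}*\gamma$, with $\gamma=A\phi$. This is closed if and only if $*d\gamma=-(\nu+4)\gamma$.

For $n=6$ the forms are $r^2dr\wedge\omega+r^3\psi^+$ and $\frac12r^4\omega^2-r^3dr\wedge\psi^-$. With $\sigma=A\omega$ and $\rho=A\psi^+$, their variations are closed if and only if
\begin{equation}\label{eq:system}
d\sigma=(\nu+3)\rho,\qquad\delta\rho=(\nu+4)\sigma .
\end{equation}
These equations imply $\sigma\in E((\nu+3)(\nu+4))$. Conversely, let $\sigma$ lie in this space. Then $\sigma\wedge\omega=-*\sigma$ is closed, and $\sigma\wedge\psi^\pm$ and $\sigma\wedge\omega^2$ vanish. So $d\sigma\wedge\omega=0$ and $d\sigma\wedge\psi^\pm=0$, that is, $d\sigma\in\Omega^3_{12}$. Then $\rho=d\sigma/(\nu+3)$ solves \eqref{eq:system}.
\end{proof}

\section{The homogeneous nearly K\"ahler manifolds}
Besides $S^6$, the simply connected homogeneous nearly K\"ahler $6$-manifolds are $S^3\times S^3=\SU(2)^3/\SU(2)$, $\C P^3=\SO(5)/\U(2)$ and $F_{1,2}=\SU(3)/T^2$. We use two results of Moroianu and Semmelmann \cite{ms}. First, on coclosed primitive $(1,1)$-forms on these three spaces, $\Delta$ is the Casimir operator of the transitive group, normalized to be $12$ on the adjoint representation. Second, $E(12)=0$ on $S^3\times S^3$ and on $\C P^3$.

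Central elements of the isotropy group which are central in the transitive group act trivially on forms. So the possible Casimir eigenvalues are as follows.
\[
\begin{array}{lll}
S^3\times S^3: & \frac32\sum_{i=1}^3k_i(k_i+2),\ \sum k_i\text{ even}, & 0,\,9,\,12,\,21,\dots\\[3pt]
\C P^3: & 2k(k+3)+2l(l+1),\ k\geq l\geq0, & 0,\,8,\,12,\,20,\,24,\dots\\[3pt]
F_{1,2}: & \frac43(k^2+kl+l^2+3k+3l),\ k\equiv l\bmod 3,\quad & 0,\,12,\,24,\dots
\end{array}
\]
By Theorem \ref{th:nkindex}, all three spaces have index zero and $S^3\times S^3$ is strictly stable. On the other two $q$ turns out to be degenerate, so we need the next term of the Taylor expansion.

\subsection{The third variation}
On any closed nearly K\"ahler $6$-manifold let $\sigma\in E((\nu+3)(\nu+4))$, $\nu\geq0$, and let $\rho$ and $A$ be as in \eqref{eq:system}. Let $U_t$ be the pull-back of forms by $e^{tA}$. The $\SU(3)$-structures $(\omega_t,\psi^\pm_t)=(U_t\omega,U_t\psi^\pm)$ all have the same volume form, so they define a curve $\Phi_t\in\cN_V$. Put
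\[
I_\sigma=\ip{\sigma}{A\sigma},\qquad I_\rho=\ip{\rho}{A\rho},\qquad I=(3\nu+8)I_\sigma-(3\nu+6)I_\rho .
\]

\begin{proposition}\label{pro:cubic}
We have
\[
\cE(\Phi_t)=\tfrac34V+\frac{\nu(\nu-1)}{16}\bigl(\|\sigma\|^2+\|\rho\|^2\bigr)t^2+\frac{3\nu-1}{48}\,I\,t^3+O(t^4).
\]
In particular, the Killing spinor is unstable if $\nu\in\{0,1\}$ and $I\neq0$.
\end{proposition}
\begin{proof}
For any real unit spinor in dimension six write $\nabla_X\varphi=S(X)\cdot\varphi+\eta(X)\varphi'$, so that $|\nabla\varphi|^2=|S|^2+|\eta|^2$. The pair $(S,\eta)$ is the intrinsic torsion of the $\SU(3)$-structure. It is related to the exterior derivatives as follows \cite{acfh,cs}. The skew part of $S$ and the form $\eta$ depend linearly on $d\psi^+$ and $\omega\wedge d\omega$. If $S_+$ and $S_-$ are the trace-free symmetric parts of $S$ which commute and anticommute with $J$, then
\[
\tr S=\tfrac14\langle d\omega,\psi^+\rangle,\qquad(d\omega)_{12}=2S_-\psi^+,\qquad(d\psi^-)_8=-S_+\omega^2 .
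\]
The last two equations give $|(d\omega)_{12}|^2=8|S_-|^2$ and $|(d\psi^-)_8|^2=8|S_+|^2$.

The forms $\rho$ and $\omega\wedge\sigma$ are closed. So along our curve, $\eta$ and the skew part of $S$ are $O(t^2)$. We transport $d\omega_t$ and $d\psi_t^-$ back by $U_{-t}$, using $U_t*=*U_{-t}$, and put
\[
\alpha_t=U_{-t}\,d\,U_t\omega-3\psi^+,\qquad\beta_t=-*U_{-t}\,d\psi_t^--4\omega=U_t\,\delta\,U_{-t}\psi^+-4\omega .
\]
By \eqref{eq:system}, $d\omega=3\psi^+$ and $\delta\psi^+=4\omega$,
\begin{align*}
\alpha_t&=\nu\rho\,t+\bigl(\tfrac12dA\sigma-(\nu+\tfrac32)A\rho\bigr)t^2+O(t^3),\\
\beta_t&=-\nu\sigma\,t+\bigl(\tfrac12\delta A\rho-(\nu+2)A\sigma\bigr)t^2+O(t^3).
\end{align*}
The linear terms lie in $\Lambda^3_{12}$ and $\Lambda^{1,1}_0$. Hence $\tr S=3+\frac14\langle\alpha_t,\psi^+\rangle=3+O(t^2)$. Up to $O(t^4)$ we have $8|S_-|^2=|\alpha_t|^2$ and $8|S_+|^2=|\beta_t|^2$. It follows that
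\begin{equation}\label{eq:expansion}
\cE(\Phi_t)=\tfrac34V+\tfrac18\ip{\alpha_t}{\psi^+}+\tfrac1{16}\bigl(\|\alpha_t\|^2+\|\beta_t\|^2\bigr)+O(t^4).
\end{equation}

Integrating by parts and using \eqref{eq:system}, we get, up to $O(t^4)$,
\begin{align*}
\|\alpha_t\|^2&=\nu^2\|\rho\|^2t^2+\nu\bigl((\nu+4)I_\sigma-(2\nu+3)I_\rho\bigr)t^3,\\
\|\beta_t\|^2&=\nu^2\|\sigma\|^2t^2+\nu\bigl((2\nu+4)I_\sigma-(\nu+3)I_\rho\bigr)t^3 .
\end{align*}
The two cubic coefficients add up to $\nu I$. Next, $\ip{\alpha_t}{\psi^+}=\ip{dU_t\omega}{U_{-t}\psi^+}-12V$ has no linear term. Since $\ip{d\sigma}{\rho}=(\nu+3)\|\rho\|^2=(\nu+4)\|\sigma\|^2$, its quadratic and cubic coefficients are
\begin{align*}
2\|\sigma\|^2-\ip{d\sigma}{\rho}+\tfrac32\|\rho\|^2&=-\tfrac\nu2\bigl(\|\sigma\|^2+\|\rho\|^2\bigr),\\
\tfrac23I_\sigma-\tfrac{\nu+4}2I_\sigma+\tfrac{\nu+3}2I_\rho-\tfrac12I_\rho&=-\tfrac16I .
\end{align*}
Inserting this into \eqref{eq:expansion} gives the formula. The last claim follows from Theorem \ref{th:dichotomy}.
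\end{proof}

To evaluate $I$, choose a unitary coframe $\theta^1,\theta^2,\theta^3$ with $\psi^++i\psi^-=\theta^1\wedge\theta^2\wedge\theta^3$ in which $\sigma$ is diagonal. Let $(j,k,l)$ run through the cyclic permutations of $(1,2,3)$, and put $\omega_j=\frac i2\theta^j\wedge\bar\theta^j$ and $\vartheta_j=\theta^k\wedge\theta^l$. Then
\[
\sigma=\sum s_j\omega_j,\qquad\rho=\Re\sum_{a,b}m_{ab}\,\bar\theta^b\wedge\vartheta_a ,
\]
where $\sum s_j=0$ and $m$ is a complex symmetric matrix. The two parts of $A$ act by $A_+\theta^a=\frac12s_a\theta^a$ and $A_-\theta^a=\sum_bm_{ab}\bar\theta^b$. We claim that
\begin{equation}\label{eq:pointwise}
\langle\sigma,A\sigma\rangle=3s_1s_2s_3,\qquad\langle\rho,A\rho\rangle=24\Re\det m .
\end{equation}
Indeed, $\langle\sigma,A\sigma\rangle=\sum s_j^3$. The contribution of $A_+$ to $\langle\rho,A\rho\rangle$ is a multiple of $\sum|m_{ab}|^2(s_b-s_a)=0$. The contribution of $A_-$ is $\langle\psi^+,A_-^3\psi^+\rangle=6|\psi^+|^2\Re\det m$, and $|\psi^+|^2=4$.

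We will also use the identity
\begin{equation}\label{eq:wedge}
\theta^j\wedge(\omega_k-\omega_l)=\tfrac i2\bigl(\bar\theta^k\wedge\vartheta_l+\bar\theta^l\wedge\vartheta_k\bigr),
\end{equation}
and the structure equations $d\theta^j=-i\bar\vartheta_j$, which hold modulo the canonical connection.

\subsection{The complex projective space}
The twistor fibration $\pi:\C P^3\to S^4$ has totally geodesic fibres. The base has curvature $2$, in accordance with the Casimir eigenvalue $8$ of $\R^5$. We take $\theta^1,\theta^2$ horizontal and $\theta^3$ vertical. The invariant forms $\omega_H=\omega_1+\omega_2$ and $\omega_3$ satisfy $d\omega_H=2\psi^+$ and $d\omega_3=\psi^+$.

For a unit vector $e\in\R^5$ put $f=\langle e,\pi(\cdot)\rangle$ and $\zeta=(df)^{1,0}$. Then $|df|^2=2(1-f^2)$. At a given point we may rotate the coframe so that $\zeta=p\,\theta^1$ with $p$ real and $2p^2=1-f^2$. There
\[
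i\,d\zeta=2f\omega_H+p\,(\vartheta_1+\bar\vartheta_1).
\]
To see this, note that the $(0,2)$-part is given by the structure equations, and the $(2,0)$-part then follows from $d(\zeta+\bar\zeta)=0$. The $(1,1)$-part depends linearly and $\U(2)$-equivariantly on $e\in\R\oplus\R^4$. The centre of $\U(2)$ has weights $\pm1$ on $\R^4$ and weights $0,\pm3$ on $\Lambda^{1,1}$. So the $(1,1)$-part is $f$ times an invariant form. This form can be read off from the Hessian of $f$ at a maximum, which is $-2$ times the horizontal metric.

Put $\tau=i\zeta\wedge\bar\zeta$, which equals $(1-f^2)\omega_1$ at our point. Then
\[
d\tau=i\,d\zeta\wedge df=2f\,df\wedge\omega_2+2p^2\bigl(\psi^++\Re(\bar\theta^1\wedge\vartheta_1)\bigr).
\]
With $a=3(f^2-\frac15)$ define the primitive $(1,1)$-form
\[
\sigma=a\,(\omega_H-2\omega_3)+2\tau-(1-f^2)\omega_H .
\]
Its eigenvalues are $s_{1,2}=a\pm(1-f^2)$ and $s_3=-2a$, and
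\[
d\sigma=12f\,df\wedge(\omega_2-\omega_3)+4p^2\Re(\bar\theta^1\wedge\vartheta_1).
\]
So $d\sigma\wedge\omega=0$, and $\sigma$ is coclosed. It is quadratic in $e$ and has $\SO(5)$-average zero. Hence it transforms in $\odot^2_0\R^5$, which has Casimir eigenvalue $20$. Thus $\sigma\in E(20)$ and $\nu=1$.

By \eqref{eq:wedge}, the only non-zero entries of $m$ for $\rho=\frac14d\sigma$ are $m_{11}=p^2$ and $m_{23}=m_{32}=3ifp$. So $\det m=\frac94f^2(1-f^2)^2$. The mean values of $f^2$, $f^4$ and $f^6$ are $\frac15$, $\frac3{35}$ and $\frac1{21}$. Now \eqref{eq:pointwise} gives
\[
I_\sigma=6\int\bigl(a(1-f^2)^2-a^3\bigr)=-\tfrac{384}{125}V,\qquad I_\rho=54\int f^2(1-f^2)^2=\tfrac{144}{35}V .
\]
Therefore $I=11I_\sigma-9I_\rho<0$.

\subsection{The flag manifold}
Let $\Omega=x^{-1}dx$ be the Maurer--Cartan form of $\SU(3)$, and define the coframe by $\Omega_{kl}=-i\theta^j$. The structure equations hold, and $d\omega_j=\psi^+$ for each $j$. For a unit vector $e\in\C^3$ put
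\[
u(x)=x^{-1}\bigl(ee^*-\tfrac13\bigr)x,\qquad z_j=u_{kl},\qquad\sigma=\sum u_{jj}\,\omega_j .
\]
This is a primitive $(1,1)$-form on $F_{1,2}$, and it is one of the infinitesimal deformations found in \cite{ms}. From $du=[u,\Omega]$ we get $du_{jj}=2\Re(i\bar z_l\theta^l-i\bar z_k\theta^k)$. By \eqref{eq:wedge},
\[
d\sigma=\sum_j2\Re\bigl(i\bar z_j\,\theta^j\wedge(\omega_k-\omega_l)\bigr)=-\Re\sum_j\bar z_j\bigl(\bar\theta^k\wedge\vartheta_l+\bar\theta^l\wedge\vartheta_k\bigr).
\]
So $\sigma$ is coclosed. It transforms in the adjoint representation, hence $\sigma\in E(12)$ and $\nu=0$. The matrix $m$ of $\rho=\frac13d\sigma$ has zero diagonal and $m_{kl}=-\frac13\bar z_j$.

The vector $w=x^{-1}e$ is uniformly distributed on $S^5$. With $p_j=|w_j|^2$ we have $s_j=p_j-\frac13$ and $\det m=-\frac2{27}p_1p_2p_3$. The mean values of $p_1p_2$ and $p_1p_2p_3$ are $\frac1{12}$ and $\frac1{60}$. So \eqref{eq:pointwise} gives
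\[
I_\sigma=\tfrac1{45}V,\qquad I_\rho=-\tfrac4{135}V,\qquad I=8I_\sigma-6I_\rho=\tfrac{16}{45}V .
\]
Thus $I\neq0$ on both $\C P^3$ and $F_{1,2}$. Proposition \ref{pro:cubic} and Theorems \ref{th:criterion} and \ref{th:sphere} now give the following classification.

\begin{theorem}\label{th:homog}
The Killing spinors of the homogeneous nearly K\"ahler manifolds $S^6$ and $S^3\times S^3$ are strictly stable, and nearby solutions of the volume-normalized spinor flow converge exponentially. Those of $\C P^3$ and $F_{1,2}$ have non-negative Hessian, but they are not local minimizers and they are unstable.
\end{theorem}

\begin{remark}
The destabilizing form on $F_{1,2}$ is orthogonal to all invariant variations, which is why the homogeneous flow of \cite{fsw} does not see it. The Einstein metric on $S^3\times S^3$ is linearly unstable for the Ricci flow \cite{sww}, so the spinor flow can converge from an open set of initial values to a metric that repels the Ricci flow. Strict stability passes to finite quotients, and hence also holds for the locally homogeneous nearly K\"ahler quotients of $S^3\times S^3$ constructed in \cite{cv}. For inhomogeneous nearly K\"ahler manifolds, Theorem \ref{th:nkindex} leads to the question whether $E(\lambda)$ vanishes on $[12,20]$, which we do not address here.
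\end{remark}

\end{document}
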